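\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{An elementary proof of joining rigidity for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchi and He recently proved a dichotomy for ergodic joinings of the
measures of maximal entropy of two rational maps. A joining that gives
positive mass to the graph of a local biholomorphism is carried by a cycle
of algebraic curves. Any other joining produces a compact non-discrete
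family of local holomorphic maps.

We give a short, self-contained proof of this theorem. The passage from a
local graph to an algebraic curve uses one auxiliary polynomial and the
maximum principle. It needs no inverse branches and no extension theorem
for local conjugacies, and it treats Latt\`es maps together with all other
maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Joinings in holomorphic dynamics}
Since Furstenberg \cite{Fur67}, two measure-preserving systems have been
compared by means of their joinings, the invariant measures on the product
with the given marginals. Bianchi and He \cite{BH26} brought this point of
view to rational maps with their measures of maximal entropy. They showed
that a joining is algebraic as soon as a part of it with positive mass lies
on a local biholomorphic graph. The purpose of this note is to prove their
main theorem by elementary means.

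\subsection{Statement of results}
Throughout, $f_1$ and $f_2$ are rational maps of
$\mathbb P^1=\mathbb P^1(\mathbb C)$ of degrees $d_1,d_2\geq2$, with Julia
sets $J(f_i)$ and measures of maximal entropy $\mu_i$. We write
$F:=f_1\times f_2$, and $\pi_1,\pi_2$ for the projections of
$\mathbb P^1\times\mathbb P^1$. A \emph{joining} is an $F$-invariant
probability measure with marginals $\mu_1$ and $\mu_2$. A measure
\emph{charges} a set if it gives it positive mass, and $\Gamma_\varphi$
denotes the graph of a map $\varphi$.

\begin{thm}[{\cite[Theorem 1.1]{BH26}}]\label{thm:main}
An ergodic joining $\nu$ of $f_1$ and $f_2$ falls under exactly one of the
following cases.
\begin{enumerate}
\item[(A)] We have $\nu(\Gamma_\varphi)>0$ for some biholomorphism
$\varphi$ between open subsets of $\mathbb P^1$. Then one, and only one, of
the next two statements is true.
\begin{enumerate}
\item[(A1)] For some $r\geq1$ we can write
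$\nu=r^{-1}\sum_{j\in\mathbb Z/r\mathbb Z}\nu_j$ with
$F_*\nu_j=\nu_{j+1}$, where each $\nu_j$ has one of the two forms
\begin{align*}
&(\operatorname{id},A_j)_*\mu_1,
&&\text{with $A_j$ rational and } f_2^r\circ A_j=A_j\circ f_1^r,\\
&(B_j,\operatorname{id})_*\mu_2,
&&\text{with $B_j$ rational and } f_1^r\circ B_j=B_j\circ f_2^r.
\end{align*}
\item[(A2)] The measure $\nu$ charges an irreducible algebraic curve
$C\subset\mathbb P^1\times\mathbb P^1$ such that $F^n(C)=C$ for some
$n\geq1$, and such that $\pi_1|_C$ and $\pi_2|_C$ are dominant of degree at
least $2$.
\end{enumerate}
\item[(B)] We have $\nu(\Gamma_\varphi)=0$ for every such $\varphi$. Then
the family $\mathscr H_\nu\subset\operatorname{Hol}(U,V)$ obtained from the
cluster limits of the transfer maps of $\nu$ (Definition
\ref{def:cluster}) is compact and non-discrete for the compact-open
topology. Its elements are injective, hence non-constant and locally
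biholomorphic.
\end{enumerate}
\end{thm}

A pair $(f_1,f_2)$ with a periodic curve as in (A2) is called
\emph{joining-exceptional} in \cite{BH26}. The family in (B) is the one of
\cite[Theorem 4.1]{BH26}; see Remark \ref{rmk:comparison}. The hypothesis
$\nu\neq\mu_1\times\mu_2$ made in \cite{BH26} is not needed.

We use only the following properties of the measure of maximal entropy
$\mu$ of a rational map $f$ of degree $d\geq2$ \cite{Lyu83,FLM83}. It is
non-atomic and mixing, and for every Borel set $A$ and every $n\geq1$ it
satisfies
\begin{equation}\label{eq:balanced}
\mu(A)=d^{-n}\int\#\bigl(A\cap f^{-n}(y)\bigr)\,d\mu(y).
\end{equation}
Preimages are always counted with multiplicity.

\subsection{Relation to earlier work}
The difficult point in Theorem \ref{thm:main} is that a charged graph is
algebraic. The proof in \cite{BH26}, the only earlier one that we know,
first builds contracting inverse branches that return to the graph, and
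then splits into two cases. For non-Latt\`es maps it applies a theorem of
Inou \cite{Ino11}, in the form given by Ji and Xie
\cite[Theorem 2.1]{JX23}. That theorem constructs a Riemann surface from the
forward images of the graph, and relies on uniformization and on Eremenko's
theorem on transcendental semiconjugacies \cite{Ere90}. For Latt\`es maps
the proof combines Zdunik's theorem \cite{Zdu90} with linearization and a
count of lattice points. In a neighbouring problem, Dujardin, Favre and
Gauthier \cite{DFG23} obtain algebraicity from Ahlfors currents and Siu's
theorem. None of these results is used here.

We use instead the classical method of auxiliary polynomials. Playing a
dimension count against a Schwarz lemma is how Siegel \cite{Sie55} and
Andreotti \cite{And63} prove algebraic dependence of meromorphic functions;
see \cite{BCL07} for algebraicity criteria of this kind for germs of
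curves. Composing the auxiliary function with the iterates of a map is the
idea of Mahler's method \cite{Mah29}, which Nguyen \cite{Ngu21} applied to
B\"ottcher coordinates. Our contribution is to observe that the recurrence
of a joining supplies enough zeros for this method to work.

The other ingredients are shortened versions of known arguments. The count
of returns in Lemma \ref{lem:returns} is a weak form of
\cite[Lemma 3.4]{BH26}. The transfer maps, the outline of case (B), and the
distinction between (A1) and (A2) also come from \cite{BH26}. The count of
inverse branches in Lemma \ref{lem:branches} goes back to
\cite{Lyu83,FLM83}. We prove all of these below.

\subsection{Strategy of the proof}
By symmetry we may suppose that $d:=d_1\geq d_2$.

\smallskip
\noindent\textbf{A charged graph.}
Let $\Gamma$ be a small charged piece of $\Gamma_\varphi$. By the ergodic
theorem and \eqref{eq:balanced}, for infinitely many $n$ the image
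$F^n(\Gamma)$ runs along $\Gamma$ at least $\delta d^n$ times through one
and the same point. Choose a polynomial $P$, of degree at most $k$ in each
variable, whose restriction to $\Gamma$ vanishes to order $k^2$ at that
point. Once denominators are cleared, $P\circ F^n|_\Gamma$ has at least
$\delta k^2d^n$ zeros, but its size is only $e^{O(kd^n)}$. For large $k$ it
is therefore extremely small, and this forces $P|_\Gamma=0$.

\smallskip
\noindent\textbf{No charged graph.}
The graphs of the cluster limits cover a set of positive measure, and each
of them is null. So there are uncountably many cluster limits, and they lie
in a compact family.

\subsection{Organization of the paper}
In Section \ref{sec:transfer} we define the family $\mathscr H_\nu$.
Section \ref{sec:rigidity} proves case (A) and can be read independently of
Section \ref{sec:transfer}. Case (B) is proved in Section
\ref{sec:uncharged}, and Section \ref{sec:proof} puts the two cases
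together.

\section{Transfer maps and the cluster family}\label{sec:transfer}
This section is needed only for case (B). We construct inverse branches in
Section \ref{subsec:branches}, and we compare them across the two
coordinates in Section \ref{subsec:cluster}.

Let $\hat X_i$ be the space of backward orbits
$\hat x=(x_0,x_{-1},\dots)$ of $f_i$ in $J(f_i)$. It carries the natural
extension $\hat\mu_i$ of $\mu_i$, under which every $x_{-n}$ has law
$\mu_i$. Likewise, a joining $\nu$ lifts to a measure $\hat\nu$ on
$\hat X_1\times\hat X_2$ with marginals $\hat\mu_1$ and $\hat\mu_2$.

We write $B(p,r)$ for spherical discs and $D(0,r)$ for Euclidean ones. Fix
a small $r_0>0$, a constant $L\geq1$, and for each $p\in\mathbb P^1$ a
conformal chart $\psi_p\colon B(p,r_0)\to\mathbb C$ that is
$L$-bi-Lipschitz and sends $p$ to $0$. For example, $\psi_p$ can be a
rotation of the sphere. The image of $\psi_p$ contains $D(0,r_0/L)$.

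\subsection{Inverse branches}\label{subsec:branches}
If $f_i^n$ has a local inverse $g$ with $g(x_0)=x_{-n}$, we set
$$
G_{\hat x,n}:=\psi_{x_{-n}}\circ g\circ\psi_{x_0}^{-1}.
$$

\begin{lem}\label{lem:branches}
Up to a $\hat\mu_i$-null set, $\hat X_i$ is a countable union of Borel sets
$Y$ with the following property. There is $\rho>0$ such that
$G_{\hat x,n}$ is defined and univalent on $D(0,\rho)$ for all
$\hat x\in Y$ and $n\geq1$.
\end{lem}

\begin{proof}
We drop the index $i$. Fix $\ell\geq1$ and a finite union $S$ of periodic
cycles with at least three points. Remove from $\mathbb P^1$ the set $S$
and the critical values of $f^\ell$. Partition the rest into countably many
Borel sets $A$, each relatively compact in a disc $B$ that avoids the
removed points.

Fix one such pair $(A,B)$, and let $\mathcal I_n$ be the set of holomorphic
inverse branches of $f^n$ on $B$. Then $\#\mathcal I_\ell=d^\ell$. The
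domains $g(B)$, $g\in\mathcal I_n$, are simply connected and pairwise
disjoint, and at most $2d-2$ of them contain a critical value of $f$. Hence
$\#\mathcal I_{n+1}\geq d\,(\#\mathcal I_n-2d+2)$, and
$$
d^{-n}\,\#\mathcal I_n\geq1-(2d-2)\sum_{j\geq\ell}d^{-j}=1-2d^{1-\ell}
\qquad(n\geq\ell).
$$
The sets $\{\hat x:x_{-n}\in\bigcup_{g\in\mathcal I_n}g(A)\}$ decrease with
$n$ and lie in $\{x_0\in A\}$. By \eqref{eq:balanced}, they have measure
$d^{-n}\,\#\mathcal I_n\,\mu(A)$. Their intersection $Y$ therefore has
measure at least $(1-2d^{1-\ell})\mu(A)$.

All the branches in $\bigcup_n\mathcal I_n$ omit $S$. By Montel's theorem,
they are uniformly equicontinuous near $\overline A$. So there is
$0<s<r_0$ such that, for $\hat x\in Y$ and $n\geq1$, the branch sending
$x_0$ to $x_{-n}$ maps $B(x_0,s)$ into $B(x_{-n},r_0)$. Thus $Y$ has the
required property with $\rho=s/L$. As $A$ varies, the sets $Y$ cover a
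measure of at least $1-2d^{1-\ell}$, and it remains to take all
$\ell\geq1$.
\end{proof}

\subsection{Reference data and cluster limits}\label{subsec:cluster}
Let $z=(\hat x,\hat y)\in\hat X_1\times\hat X_2$ be such that
$G_{\hat x,n}$ and $G_{\hat y,n}$ are univalent on $D(0,\rho)$. Following
\cite{BH26}, we define the \emph{transfer map}
$$
T_{z,n}:=\psi_{y_0}^{-1}\circ\Phi_{z,n}\circ\psi_{x_0},
\qquad\text{where}\qquad
\Phi_{z,n}:=G_{\hat y,n}^{-1}\circ
\Bigl(\frac{G_{\hat y,n}'(0)}{G_{\hat x,n}'(0)}\,G_{\hat x,n}\Bigr).
$$
It is injective on its domain. Since $\Phi_{z,n}(0)=0$ and
$\Phi_{z,n}'(0)=1$, we have, for the spherical metric,
\begin{equation}\label{eq:base}
T_{z,n}(x_0)=y_0,\qquad\|T_{z,n}'(x_0)\|\geq L^{-2}.
\end{equation}

\begin{defn}\label{def:cluster}
\emph{Reference data} for $\nu$ consist of a Borel set
$E\subset\hat X_1\times\hat X_2$ with $\hat\nu(E)>0$, a radius $\rho$, and
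open sets $U\Subset U'$ and $V'\Subset V\subsetneq\mathbb P^1$, with $U'$
connected. We require that, for all $z=(\hat x,\hat y)\in E$ and $n\geq1$,
\begin{enumerate}
\item the point $x_0$ lies in $U$, and $G_{\hat x,n}$, $G_{\hat y,n}$ are
univalent on $D(0,\rho)$;
\item the map $T_{z,n}$ is defined on $U'$ and takes its values in $V'$.
\end{enumerate}
For $z\in E$, let $C(z)\subset\operatorname{Hol}(U',V)$ be the set of
subsequential limits of $(T_{z,n})_{n\geq1}$. We set
$$
\mathcal C_\nu:=\bigcup_{z\in E}C(z),
\qquad
\mathscr H_\nu:=\bigl\{h|_U:h\in\overline{\mathcal C_\nu}\bigr\}
\subset\operatorname{Hol}(U,V).
$$
\end{defn}

\begin{prop}\label{prop:reference}
Every joining $\nu$ admits reference data. If $\nu\neq\mu_1\times\mu_2$,
one can also arrange that $\hat\nu(E)>(\hat\mu_1\times\hat\mu_2)(E)$.
\end{prop}

\begin{proof}
Take sets $Y_1\subset\hat X_1$ and $Y_2\subset\hat X_2$ from Lemma
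\ref{lem:branches}, with a common radius $\rho<r_0/(3L)$. Let $G$ be
univalent on $D(0,\rho)$ with $G(0)=0$ and $G'(0)=1$. By Koebe's theorems,
its image contains $D(0,\rho/4)$ and $|G(t)|\leq|t|(1-|t|/\rho)^{-2}$. In
particular $G$ maps $D(0,\rho/8)$ into $D(0,\rho/4)$. Apply this to
$G_{\hat x,n}/G_{\hat x,n}'(0)$ and $G_{\hat y,n}/G_{\hat y,n}'(0)$, for
$z\in Y_1\times Y_2$. We find that $\Phi_{z,n}$ maps $D(0,\rho/8)$ into
$D(0,\rho)$. So $T_{z,n}$ maps $B(x_0,3s)$ into $B(y_0,L\rho)$, where
$s:=\rho/(24L)$.

Cut $Y_1\times Y_2$ into finitely many Borel pieces, on each of which
$(x_0,y_0)$ stays in some product $B(a,s)\times B(b,L\rho)$. On such a
piece, (1) and (2) hold with
$$
U=B(a,s),\quad U'=B(a,2s),\quad V'=B(b,2L\rho),\quad V=B(b,3L\rho).
$$
Letting $Y_1,Y_2$ vary and removing overlaps, we get countably many disjoint
pieces $E_m$. Their union has full measure for both $\hat\nu$ and
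$\hat\mu_1\times\hat\mu_2$, so some $E_m$ can serve as $E$. If
$\nu\neq\mu_1\times\mu_2$, pick a Borel set $Q$ with
$\hat\nu(Q)>(\hat\mu_1\times\hat\mu_2)(Q)$. Some $E:=Q\cap E_m$ then
satisfies the same inequality.
\end{proof}

\begin{rmk}\label{rmk:comparison}
The choices made in \cite[Section 2]{BH26} are reference data in our sense.
In the notation of that paper, take $E=E^\sharp_{\rm rec}$,
$U'=\chi_a^{-1}(D(0,r^\sharp))$ and $V'=\chi_b^{-1}(D(0,R^\sharp))$. The
maps $\widetilde\Phi_{z,n}$ used there are
$\chi_b\circ T_{z,n}\circ\chi_a^{-1}$, and the two definitions of
$\mathscr H_\nu$ coincide. We prove (B) for every choice of reference data.
\end{rmk}

\section{Algebraicity of charged graphs}\label{sec:rigidity}
In this section we establish case (A), in the following form.

\begin{thm}\label{thm:charged}
Let $\nu$ be an ergodic joining that charges the graph of a biholomorphism
$\varphi$ between open subsets of $\mathbb P^1$. Then $\nu$ is carried by a
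finite $F$-cycle of irreducible algebraic curves, and exactly one of
\textup{(A1)} and \textup{(A2)} holds.
\end{thm}

We count returns to the graph in Section \ref{subsec:returns}, find a
charged algebraic curve in Section \ref{subsec:polynomial}, and follow the
orbit of that curve in Section \ref{subsec:cycle}.

The statement is unchanged if we exchange the two factors and replace
$\varphi$ by $\varphi^{-1}$. We may thus assume that
$$
d:=d_1\geq d_2.
$$
Choose a point of $\Gamma_\varphi$ all of whose neighbourhoods in
$\Gamma_\varphi$ are charged. Conjugate $f_1$ and $f_2$ by M\"obius maps so
that this point is $(0,0)$, and then rescale the first coordinate. Writing
$\mathbb D:=D(0,1)$, we obtain that
$$
\varphi\text{ is holomorphic near }\overline{D(0,5)},\qquad
\varphi\bigl(\overline{D(0,5)}\bigr)\subset\mathbb D,\qquad
\nu(\Gamma)>0,\quad\text{where }\Gamma:=\Gamma_{\varphi|_{\mathbb D}}.
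$$

\subsection{Counting returns}\label{subsec:returns}
For $n\geq1$, let $W_n$ be the interior of the set
$$
Z_n:=\bigl\{t\in\mathbb D\cap f_1^{-n}(\mathbb D):
f_2^n(\varphi(t))=\varphi(f_1^n(t))\bigr\}.
$$

\begin{lem}\label{lem:returns}
There are $\delta>0$, a point $p\in\mathbb D$ and an infinite set
$\mathcal N\subset\mathbb N$ such that, for all $n\in\mathcal N$,
$$
\mu_1(W_n)\geq\delta
\qquad\text{and}\qquad
\#\bigl(W_n\cap f_1^{-n}(p)\bigr)\geq\delta d^n.
$$
\end{lem}

\begin{proof}
By the identity theorem, $Z_n\setminus W_n$ is countable, hence
$\mu_1$-null. Since $Z_n=\pi_1(\Gamma\cap F^{-n}\Gamma)$, we get
$\mu_1(W_n)\geq\nu(\Gamma\cap F^{-n}\Gamma)$. By the ergodic theorem, the
Ces\`aro means of the right-hand side tend to $\nu(\Gamma)^2=:3\delta$.
Hence $\mu_1(W_n)\geq2\delta$ for all $n$ in an infinite set
$\mathcal N_0$.

The function $m_n(y):=d^{-n}\#(W_n\cap f_1^{-n}(y))$ takes values in
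$[0,1]$ and vanishes outside $\mathbb D$. By \eqref{eq:balanced}, its
$\mu_1$-integral is $\mu_1(W_n)$. Fatou's lemma gives
$\int\limsup_{n\in\mathcal N_0}m_n\,d\mu_1\geq2\delta$. So there is
$p\in\mathbb D$ with $m_n(p)\geq\delta$ for infinitely many
$n\in\mathcal N_0$.
\end{proof}

\subsection{The auxiliary polynomial}\label{subsec:polynomial}
The next proposition is the heart of the proof.

\begin{prop}\label{prop:algebraic}
There is a non-zero polynomial $P\in\mathbb C[x,y]$ that vanishes on
$\Gamma$.
\end{prop}

\begin{proof}
Let $\delta$, $p$ and $\mathcal N$ be given by Lemma \ref{lem:returns}.

\smallskip
\noindent\emph{Step 1: growth of the iterates.}
Equip $\mathbb C^2$ with the maximum norm. Lift $f_i$ to a homogeneous
polynomial map $\tilde f_i\colon\mathbb C^2\to\mathbb C^2$ of degree $d_i$
that vanishes only at $0$. By compactness of the unit sphere, there is
$c>0$ such that
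$\bigl|\log\|\tilde f_i(w)\|-d_i\log\|w\|\bigr|\leq c$ for all $w\neq0$ and
$i=1,2$. Since $2\leq d_i\leq d$, the function
$\lambda(w):=\bigl|\log\|w\|\bigr|+c$ satisfies
$\lambda\circ\tilde f_i\leq d\lambda$. Define holomorphic functions near
$\overline{D(0,5)}$ by
$$
(a_{1,n},b_{1,n})(t):=\tilde f_1^n(t,1),\qquad
(a_{2,n},b_{2,n})(t):=\tilde f_2^n(\varphi(t),1).
$$
With $M:=c+\log5$, we get
\begin{equation}\label{eq:growth}
e^{-Md^n}\leq\max\bigl(|a_{i,n}|,|b_{i,n}|\bigr)\leq e^{Md^n}
\qquad\text{on }\overline{D(0,5)}.
\end{equation}

\smallskip
\noindent\emph{Step 2: choice of $P$.}
Fix an integer $k\geq1$ so large that
$$
\theta:=e^{4kM}\,2^{-\delta k^2}<1.
$$
Since $(k+1)^2>k^2$, linear algebra gives a polynomial
$P(x,y)=\sum_{0\leq j,l\leq k}c_{jl}x^jy^l$ with $\sum|c_{jl}|=1$ such that
$$
v(t):=P(t,\varphi(t))
$$
vanishes to order at least $k^2$ at $p$. We will show that $v\equiv0$.

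\smallskip
\noindent\emph{Step 3: many zeros.}
For $n\in\mathcal N$, set
$$
u_n:=\sum_{0\leq j,l\leq k}c_{jl}\,
a_{1,n}^{\,j}\,b_{1,n}^{\,k-j}\,a_{2,n}^{\,l}\,b_{2,n}^{\,k-l}.
$$
This function is holomorphic near $\overline{D(0,5)}$, and
$|u_n|\leq e^{2kMd^n}$ on $\overline{D(0,5)}$ by \eqref{eq:growth}. On the
open set $W_n$, the quotients $a_{1,n}/b_{1,n}=f_1^n$ and
$a_{2,n}/b_{2,n}=\varphi\circ f_1^n$ take their values in $\mathbb D$. So
there $|b_{i,n}|$ is the maximum in \eqref{eq:growth}, and
\begin{equation}\label{eq:factor}
u_n=(b_{1,n}b_{2,n})^k\cdot(v\circ f_1^n),\qquad
|b_{1,n}b_{2,n}|^k\geq e^{-2kMd^n}\qquad\text{on }W_n.
\end{equation}
At a point of $W_n\cap f_1^{-n}(p)$ where $f_1^n$ has local degree $m$, the
function $u_n$ therefore vanishes to order at least $mk^2$. By Lemma
\ref{lem:returns}, $u_n$ is divisible by a product
$\prod_{j=1}^N(t-t_j)$ with all $t_j\in\mathbb D$ and
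$N\geq\delta k^2d^n$.

\smallskip
\noindent\emph{Step 4: the maximum principle.}
Each factor $t-t_j$ has modulus at least $4$ when $|t|=5$, and at most $2$
when $t\in\mathbb D$. The maximum principle, applied to
$u_n/\prod_j(t-t_j)$, gives
$$
|u_n|\leq2^{-N}e^{2kMd^n}\leq2^{-\delta k^2d^n}e^{2kMd^n}
\qquad\text{on }\mathbb D.
$$
Together with \eqref{eq:factor}, this yields
$|v\circ f_1^n|\leq\theta^{d^n}$ on $W_n$. As $\mu_1$ is invariant,
$$
\mu_1\bigl(\{t\in\mathbb D:|v(t)|\leq\theta^{d^n}\}\bigr)
\geq\mu_1(W_n)\geq\delta
\qquad\text{for all }n\in\mathcal N.
$$
Letting $n\to\infty$, we see that the zero set of $v$ in $\mathbb D$ has
$\mu_1$-measure at least $\delta$. Since $\mu_1$ has no atoms, this set is
uncountable, and so $v\equiv0$.
\end{proof}

\begin{rmk}
It is essential to count preimages for the map of larger degree. Let $\wp$
be the Weierstrass function of the lattice $\mathbb Z+i\mathbb Z$. Take
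$f_1(x)=x^2$, and define $\varphi$ and a Latt\`es map $f_2$ of degree $4$
by $\varphi(e^{2\pi it})=\wp(t)$ and $f_2(\wp(t))=\wp(2t)$. Then
$(\operatorname{id},\varphi)_*\mu_1$ is $F$-invariant and ergodic, its
first marginal is $\mu_1$, and it lies on a transcendental graph. Such
semiconjugacies are the exceptions in Eremenko's theorem \cite{Ere90}; see
also \cite{BE07}. For a joining both marginals have maximal entropy, so we
are free to choose the side on which to count.
\end{rmk}

\subsection{The cycle of curves and the proof of Theorem
\ref{thm:charged}}\label{subsec:cycle}

\begin{proof}[Proof of Theorem \ref{thm:charged}]
By Proposition \ref{prop:algebraic}, $\nu$ charges an irreducible algebraic
curve $C\subset\mathbb P^1\times\mathbb P^1$. Because its marginals have no
atoms, $\nu$ charges no point and no vertical or horizontal line. In
particular, two distinct irreducible curves meet in a null set.

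The map $F$ is finite, so it sends any irreducible curve $C'$ onto an
irreducible curve. By invariance, $\nu(F(C'))\geq\nu(C')$. All the curves
$F^j(C)$ thus have mass at least $\nu(C)$, and only finitely many of them
can be distinct. The orbit of $C$ therefore ends in a cycle of distinct
curves $C_j$, $j\in\mathbb Z/r\mathbb Z$, with $F(C_j)=C_{j+1}$. Their
masses cannot decrease along the cycle, so they are equal. Their union is
forward invariant and charged, so it has full measure by ergodicity. Hence
$\nu(C_j)=1/r$ for all $j$, and both projections of each $C_j$ are
dominant.

If both projections of some $C_j$ have degree at least $2$, then (A2)
holds. Suppose that this is not the case, and put $\nu_j:=r\,\nu|_{C_j}$,
so that $\nu=r^{-1}\sum_j\nu_j$. The probability measure $F_*\nu_j$ is
carried by $C_{j+1}$ and bounded by $r\nu$, so it equals $\nu_{j+1}$.

If $\pi_1|_{C_j}$ has degree one, then $C_j$ is the graph of a rational map
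$A_j$, and $F^r(C_j)=C_j$ gives $f_2^r\circ A_j=A_j\circ f_1^r$. The
probability measure $(\pi_1)_*\nu_j$ is $f_1^r$-invariant and bounded by
$r\mu_1$. Since $\mu_1$ is mixing, it is ergodic for $f_1^r$, and so
$(\pi_1)_*\nu_j=\mu_1$. Thus $\nu_j=(\operatorname{id},A_j)_*\mu_1$. If
$\pi_2|_{C_j}$ has degree one, the symmetric argument gives the second form
in (A1). So (A1) holds.

Finally, under (A1) the measure $\nu$ is carried by finitely many
irreducible curves, each with a projection of degree one. Every other
irreducible curve is then null, and (A2) fails.
\end{proof}

\section{Joinings that charge no graph}\label{sec:uncharged}
We turn to case (B).

\begin{thm}\label{thm:uncharged}
Let $\nu$ be a joining that charges no graph of a local biholomorphism. For
any reference data, $\mathcal C_\nu$ is uncountable, and $\mathscr H_\nu$
is a compact non-discrete family of injective maps.
\end{thm}

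\begin{proof}
Let $\mathcal K$ be the closure of $\{T_{z,n}:z\in E,\ n\geq1\}$ in
$\operatorname{Hol}(U',V)$. Since $V'\Subset V\neq\mathbb P^1$, Montel's
theorem shows that $\mathcal K$ is compact. By \eqref{eq:base}, every
$T_{z,n}$ has a derivative of norm at least $L^{-2}$ at some point of the
compact set $\overline U\subset U'$. This property passes to limits. So the
elements of $\mathcal K$ are non-constant, and they are injective by
Hurwitz's theorem.

For $z\in E$, the set $C(z)$ is non-empty by compactness, and each
$h\in C(z)$ satisfies $h(x_0)=y_0$ by \eqref{eq:base}. Therefore
$$
E\subset\bigcup_{h\in\mathcal C_\nu}\{z:(x_0,y_0)\in\Gamma_h\}.
$$
Each set on the right has $\hat\nu$-measure $\nu(\Gamma_h)=0$, whereas
$\hat\nu(E)>0$. Hence $\mathcal C_\nu$ is uncountable.

Restriction from $U'$ to $U$ is continuous, and it is one-to-one by the
identity theorem. So $\mathscr H_\nu$, the image of the compact set
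$\overline{\mathcal C_\nu}\subset\mathcal K$, is compact and infinite. It is
therefore not discrete.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses of (A) and (B) are each other's negation. Under the first,
the conclusion is Theorem \ref{thm:charged}. Under the second, Proposition
\ref{prop:reference} provides reference data, and the conclusion is Theorem
\ref{thm:uncharged}.
\end{proof}

\end{document}
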